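\documentclass[reqno,11pt,a4paper]{amsart}
\usepackage{a4wide,amssymb,mathtools,enumitem,hyperref}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{prop}[theorem]{Proposition}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}
\newcommand{\De}{\mathrm{d}}
\newcommand{\rmR}{\mathrm{R}}
\newcommand{\rmP}{\mathrm{P}}
\newcommand{\cA}{\mathcal A}
\newcommand{\cC}{\mathcal C}
\newcommand{\cE}{\mathcal E}
\newcommand{\cF}{\mathcal F}
\newcommand{\cH}{\mathcal H}
\newcommand{\cI}{\mathcal I}
\newcommand{\cW}{\mathcal W}
\newcommand{\bbE}{\mathbb E}
\newcommand{\R}{\mathbb R}
\newcommand{\frm}{\mathfrak m}
\newcommand{\eps}{\varepsilon}
\DeclareMathOperator{\Id}{Id}
\DeclareMathOperator{\tr}{tr}
\DeclareMathOperator{\dv}{div}

\begin{document}

\title[Kinetic turnpike and log-Sobolev inequality]{The entropic turnpike for the kinetic Schr\"odinger problem and the logarithmic Sobolev inequality}
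\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We study Schr\"odinger bridges over the underdamped Langevin dynamics. For any friction and any potential whose Hessian is bounded from below, we prove that the exponential entropic turnpike property holds if and only if the Gibbs measure satisfies a logarithmic Sobolev inequality. Earlier estimates required strong convexity, a bounded Hessian and large friction. Our bounds are independent of the dimension and include the exponential convergence of the entropic cost. We identify the optimal rate for phase-space marginals, and we show by an example that the lower bound on the Hessian cannot be dropped. The proof rests on two properties of the dynamics, both established here for every semiconvex potential with a logarithmic Sobolev inequality: it is hypercontractive, and it can be steered exactly to equilibrium at a cost proportional to the initial entropy.
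\end{abstract}

\maketitle

\section{Introduction and statement of the main results}

Schr\"odinger \cite{Sch} asked for the most probable evolution of a large cloud of independent particles that has been observed at two different times. By Sanov's theorem the answer minimises a relative entropy on path space, see \cite{Leo}. Chiarini, Conforti, Greco and Ren \cite{CCGR} studied this question for particles with inertia, moving according to
\begin{equation}\label{langevin}
\De X_t=V_t\,\De t,\qquad \De V_t=-\nabla U(X_t)\,\De t-\gamma V_t\,\De t+\sqrt{2\gamma}\,\De B_t ,
\end{equation}
with a potential $U\colon\R^d\to\R$ and a friction $\gamma>0$. The invariant probability measure is $\frm=\frm_X\otimes\frm_V$, where $\frm_X\propto e^{-U}$ and $\frm_V$ is the standard Gaussian.

\subsection*{The turnpike property}
When the two observations are far apart, the optimal evolution is expected to stay exponentially close to $\frm$ except near the two ends. This is the turnpike property of optimal control \cite{TZ}. For elliptic dynamics it has been obtained from curvature bounds \cite{Con,CCG} and, in related control problems, from weak monotonicity of the drift \cite{CCDE}. For \eqref{langevin} it is proved in \cite[Theorems 1.6 and 1.7]{CCGR} under the condition
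\begin{equation}\label{quasi}
0<\alpha\Id\le\nabla^2U\le\beta\Id,\qquad \sqrt\beta-\sqrt\alpha\le\gamma ,
\end{equation}
and the authors ask how this can be improved. We know of no later improvement. Condition \eqref{quasi} excludes double wells, superquadratic potentials and, unless $U$ is nearly quadratic, small friction.

More is known about the uncontrolled dynamics. Its entropy decays exponentially under a logarithmic Sobolev inequality if the Hessian is bounded \cite{Vil}, and under weighted inequalities for some unbounded Hessians \cite{CGMZ}. Hypercontractivity was obtained from Harnack inequalities in \cite{Wan,HKMR}. For convex potentials, Lu \cite{Lu} recently proved entropy decay at the optimal order, and Li and Lu \cite{LL1} proved hypercontractivity. In \cite{LL2} they extended the entropy estimates to $\nabla^2U\ge-K\Id$, provided that $K$ is smaller than the Talagrand constant of $\frm_X$. We shall need no restriction on $K$. We shall also need an upper bound on the Schr\"odinger cost, which these results do not provide.

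\subsection*{Organisation}
The results are stated in the rest of this section. Section~\ref{sec:prelim} collects the entropy inequalities that we use. Section~\ref{sec:proofs} contains the proofs. Its two main propositions are first established for potentials with bounded derivatives of order two and higher, and Section~\ref{sec:approx} removes this restriction.

\subsection{The kinetic Schr\"odinger problem}
Let $Z_t=(X_t,V_t)$ be the canonical process on $C([0,T];\R^{2d})$ and let $\rmR$ be the law of \eqref{langevin} started from $\frm$. We write $\cH(\cdot|\cdot)$ for relative entropy. Following \cite{CCGR}, we consider two problems. For probability measures $\mu,\nu$ on $\R^d$,
\begin{equation}\label{KSP}\tag{KSP}
\cC_T(\mu,\nu)=\inf\{\cH(\rmP|\rmR):\ X_0\sim\mu,\ X_T\sim\nu\text{ under }\rmP\},
\end{equation}
and for probability measures $\mu,\nu$ on $\R^{2d}$,
\begin{equation}\label{KFSP}\tag{KFSP}
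\cC_T(\mu,\nu)=\inf\{\cH(\rmP|\rmR):\ Z_0\sim\mu,\ Z_T\sim\nu\text{ under }\rmP\}.
\end{equation}
To treat them together, $H(\mu)$ stands for $\cH(\mu|\frm_X)$ or $\cH(\mu|\frm)$, according to the space on which $\mu$ lives. When the cost is finite there is a unique minimiser $\rmP^T$, the \emph{Schr\"odinger bridge}, and $\De\rmP^T/\De\rmR$ is a function of $(Z_0,Z_T)$, see \cite{Leo}. The law of $Z_t$ under $\rmP^T$ is denoted by $\mu^T_t$. A subscript $[s,t]$ on a path measure denotes its restriction to that time interval.

\subsubsection{Assumptions}
Throughout, $U$ is smooth, $e^{-U}$ is integrable, and $U\ge-c(1+|x|^2)$ for some $c$. The further assumptions are taken from the following list.
\begin{enumerate}[label=(H\arabic*),ref=(H\arabic*)]
\item\label{H1} $\nabla^2U\ge-K\Id$ for some $K\ge0$.
\item\label{H2} For some $\rho>0$, the measure $\frm_X$ satisfies the logarithmic Sobolev inequality
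\[H(q)\le\frac1{2\rho}\int\Big|\nabla\log\frac{\De q}{\De\frm_X}\Big|^2\De q .\]
\item\label{H3} $\nabla^2U\le\beta\Id$ for some $\beta$.
\end{enumerate}
No relation between $K,\rho,\beta$ and $\gamma$ is imposed. Condition \eqref{quasi} implies all three assumptions. The potential $(|x|^2-1)^2$ satisfies \ref{H1} and \ref{H2}. We set
\[
\lambda=\frac{\rho\,\gamma}{K+\rho+\gamma^2}\,.
\]

\subsection{Long-time behaviour of the entropic cost}

\begin{theorem}\label{thm:cost}
Assume \ref{H1} and \ref{H2}, and let $\kappa=\lambda/210$. There is a constant $C$, depending only on $K,\rho$ and $\gamma$, such that in both problems, for all $T>0$ and all $\mu,\nu$ of finite entropy,
\begin{equation}\label{cost}
\big|\cC_T(\mu,\nu)-H(\mu)-H(\nu)\big|\le C(1+T^{-3})\Big[e^{-\kappa T}\sqrt{H(\mu)H(\nu)}+e^{-2\kappa T}\big(H(\mu)+H(\nu)\big)\Big].
\end{equation}
\end{theorem}

In particular the cost is finite, and an entropic Talagrand inequality holds for every $T>0$.

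\subsection{Long-time behaviour of the bridges}

\subsubsection{Turnpike estimates}
Our main result controls whole segments of the trajectory. The choice $s=t$ gives a bound on $\cH(\mu^T_t|\frm)$.

\begin{theorem}[Entropic turnpike]\label{thm:turnpike}
In the setting of Theorem~\ref{thm:cost}, for all $0\le s\le t\le T$,
\begin{equation}\label{turnpike}
\cH\big(\rmP^T_{[s,t]}\big|\rmR_{[s,t]}\big)\le C(1+T^{-3})\Big[e^{-2\kappa s}H(\mu)+e^{-2\kappa(T-t)}H(\nu)\Big].
\end{equation}
\end{theorem}

The best possible rate can be described exactly. Let $(P_t)$ be the semigroup of \eqref{langevin} and let $\|\cdot\|_p$ be the norm of $L^p(\frm)$. The entropy decay rate of the uncontrolled dynamics is
\[
\kappa_*=\lim_{t\to\infty}-\frac{\log\eta(t)}{2t},\qquad \eta(t)=\sup_{0<H(\mu)<\infty}\frac{H(\mu P_t)}{H(\mu)}\,.
\]
The limit exists because $\eta$ is submultiplicative.

\begin{theorem}[Optimal rate]\label{thm:rate}
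Assume \ref{H1} and \ref{H2}. For $\kappa>0$ the following are equivalent.
\begin{enumerate}[label=(\roman*)]
\item The estimate \eqref{turnpike} holds for \ref{KFSP} with rate $\kappa$ and some constant $C$.
\item There is $p\ge1$ such that $\|P_tg\|_{\exp(2\kappa t)}\le\|g\|_p$ for all $t\ge0$ and $g\in L^p(\frm)$.
\end{enumerate}
Call such a rate \emph{admissible}. Then \eqref{cost} and \eqref{turnpike} hold in both problems for every admissible rate, with $C$ depending also on $\kappa$ and $p$. No rate larger than $\kappa_*$ is admissible. If \ref{H3} holds, every rate smaller than $\kappa_*$ is admissible.
\end{theorem}

Under \ref{H3} we also control the Fisher information $\cI(\mu)=4\int|\nabla\sqrt{\De\mu/\De\frm}|^2\De\frm$.

\begin{theorem}\label{thm:fisher}
Assume \ref{H1}--\ref{H3} and let $\kappa$ be admissible. In both problems, for $\mu,\nu$ of finite entropy, $0<\delta\le1$ and $\delta\le t\le T-\delta$,
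\[
\cI(\mu^T_t)\le C\delta^{-3}(1+T^{-3})\Big[e^{-2\kappa t}H(\mu)+e^{-2\kappa(T-t)}H(\nu)\Big],
\]
where $C$ depends only on $K,\rho,\beta,\gamma,\kappa$ and $p$.
\end{theorem}

\begin{remark}
Under \eqref{quasi}, the rate of \cite{CCGR} is admissible, see Remark~\ref{rem:CCGR}. So their turnpike estimates are contained in the above.

For $U=\rho|x|^2/2$, the uncontrolled dynamics started from a spatial translate of $\frm$ is a bridge in both problems, and its mean solves $\ddot x+\gamma\dot x+\rho x=0$. Hence the rate cannot exceed $\frac12\operatorname{Re}(\gamma-\sqrt{\gamma^2-4\rho})\le\frac52\lambda$. Thus, for convex potentials, $\lambda$ has the optimal order at every friction. For $\gamma^2=4\rho$ the mean decays like $te^{-\gamma t/2}$, so $\kappa_*=\gamma/2$ (see \cite{AE}) is not itself admissible. For general $K$, the order of $\lambda$ is that of the $L^2$ rate of \cite{CLW}, with $\rho$ in place of the Poincar\'e constant.

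We do not know whether all rates below $\kappa_*$ are admissible without \ref{H3}, nor whether \ref{KSP} can have a better rate than \ref{KFSP}.
\end{remark}

\subsubsection{Necessity of the assumptions}
One might hope that \ref{H2} alone characterises the turnpike property. It is indeed necessary, but it is not sufficient. For a closed set $\Gamma\subset\R^d$ with $r$-neighbourhood $\Gamma_r$, let $\frm_X^+(\Gamma)=\liminf_{r\downarrow0}\frm_X(\Gamma_r\setminus\Gamma)/r$.

\begin{theorem}\label{thm:necessary}
Suppose that in one of the two problems there are $T>0$, $t\in[0,T]$ and $\theta<1/2$ such that
\begin{equation}\label{weak}
H(\mu^T_t)\le\theta\big(H(\mu)+H(\nu)\big)\qquad\text{whenever }\cC_T(\mu,\nu)<\infty .
\end{equation}
Then \ref{H2} holds with $\rho=2\gamma(1-2\theta)/T$, and every closed set $\Gamma$ satisfies
\begin{equation}\label{cheeger}
\frm_X^+(\Gamma)\ge\frac{\sqrt{2\pi}}{T}\Big(\frm_X(\Gamma)-\frm_X(\Gamma)^{2-2\theta}\Big).
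\end{equation}
In every dimension there is a potential satisfying \ref{H2} for which \eqref{weak} fails for all $\gamma,T,t$ and $\theta<1/2$.
\end{theorem}

Since \eqref{turnpike} implies \eqref{weak} for large $T$ and $t=T/2$, \emph{under \ref{H1} the turnpike property is equivalent to \ref{H2}}. See \cite{Mon} for the related fact that $L^2$ decay forces a Poincar\'e inequality.

\medskip
\paragraph{\bf Proof strategy}
The proof in \cite{CCGR} propagates gradient bounds along the bridge, which is why \eqref{quasi} is needed there. We compare instead a lower and an upper bound on the cost, as in the dissipativity approach to turnpikes \cite{TZ}.

The lower bound comes from hypercontractivity (Proposition~\ref{prop:hyper}). Here we build on \cite{Lu,LL1,LL2}, where the squared Wasserstein distance from the position marginal to a fixed measure is differentiated twice in time. Our change is to replace the fixed measure by the proximal point of the marginal, in the sense of \cite{JKO}. This absorbs any amount of negative curvature. It plays the role of the resolvent in the $L^2$ method of \cite{DMS}.

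The upper bound comes from steering a measure exactly to $\frm$ (Proposition~\ref{prop:steer}). In the overdamped case such bounds are known to be forms of reverse hypercontractivity \cite{CR}. We condition on a noisy observation of the position, as in stochastic localisation \cite{Eld} and the proximal sampler \cite{LST}, which makes the potential strongly convex. We then sharpen the observation on shorter and shorter time intervals, in the manner of Lebeau and Robbiano \cite{LR}. No heat kernel estimate is used.

\section{Preliminaries}\label{sec:prelim}

\subsection{The assumptions and the semigroup}
With $S=\Delta_v-v\cdot\nabla_v$, the generator of \eqref{langevin} and its adjoint in $L^2(\frm)$ are
\[
L=\gamma S+v\cdot\nabla_x-\nabla U\cdot\nabla_v,\qquad L^*=\gamma S-v\cdot\nabla_x+\nabla U\cdot\nabla_v .
\]
For large $c'$ the function $\mathcal V=U+|v|^2/2+c'(1+|x|^2)$ is coercive and satisfies $L\mathcal V\le C\mathcal V$, so \eqref{langevin} does not explode. The law $\rmR$ is stationary. It is also \emph{physically reversible}: it is invariant under reversing time and flipping the sign of the velocity. In particular the adjoint semigroup $P_t^*$ is conjugate to $P_t$ by the flip.

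By \cite{OV}, assumption \ref{H2} implies the Talagrand inequalities
\begin{equation}\label{T2}
\cW_2^2(q,\frm_X)\le\tfrac2\rho H(q),\qquad \cW_2^2(\mu,\frm)\le2\max(1,\rho^{-1})H(\mu).
\end{equation}
So measures of finite entropy have finite second moments.

We call $U$ \emph{regular} if all its derivatives of order at least two are bounded. Then $P_t$ and $P_t^*$ preserve the space $C_b^\infty$ of smooth functions that are bounded together with their derivatives, with bounds locally uniform in $t$, and the Kolmogorov equations hold classically.

\subsection{Entropy on path space}
Let $\rmP$ be a path measure with $\cH(\rmP|\rmR)<\infty$ and marginals $\mu_t$. We write
\[
h_t=H(\mu_t),\qquad E_{s,t}=\cH(\rmP_{[s,t]}|\rmR_{[s,t]}),\qquad A_{s,t}=E_{s,t}-h_s\ge0 .
\]
By Girsanov's theorem \cite{LeoG}, $\rmP$ solves \eqref{langevin} with an extra force $\alpha$, and $A_{s,t}=\frac1{4\gamma}\bbE_\rmP\int_s^t|\alpha_r|^2\De r$. For $r\le s\le t$ we have
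\begin{equation}\label{super}
h_t\le h_s+A_{s,t},\qquad E_{r,t}\ge E_{r,s}+E_{s,t}-h_s .
\end{equation}
The first inequality is data processing. For the second, condition on $Z_s$: past and future become independent under $\rmR$, and entropy relative to a product measure is superadditive. It can be rewritten as $A_{r,t}\ge A_{r,s}+A_{s,t}$. An inequality that holds for all $\rmP$ can be shifted in time by stationarity, and reversed in time by physical reversibility.

For measures on $\R^{2d}$, let $\rmR^\mu$ be the law of \eqref{langevin} started from $\mu$, and set
\begin{equation}\label{dual}
\cA_T(\mu,\nu)=\inf_{\mu_0=\mu,\ \mu_T=\nu}\cH(\rmP|\rmR^\mu)=\sup_\psi\Big\{\int\psi\,\De\nu-\int\log P_Te^\psi\,\De\mu\Big\}.
\end{equation}
The supremum may be taken over bounded Borel functions or over $C_b^\infty$. The equality is Fenchel--Moreau duality: the infimum is convex and lower semicontinuous in $\nu$, and by the Gibbs variational principle its Legendre transform is $\int\log P_Te^\psi\De\mu$. For \ref{KFSP} we have $\cC_T(\mu,\nu)=H(\mu)+\cA_T(\mu,\nu)$. From \eqref{dual} we also read off
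\begin{equation}\label{triangle}
\cA_t(\mu,\mu P_t)=0,\qquad \cA_{s+t}(\mu,\nu)\le\cA_s(\mu,\sigma)+\cA_t(\sigma,\nu).
\end{equation}

The next lemma is the usual entropic form of hypercontractivity, cf.\ \cite{CC}.

\begin{lemma}\label{lem:dual}
Let $p,r\ge1$ and $t>0$. Then $\|P_t\|_{p\to r}\le1$ if and only if
\begin{equation}\label{hyperent}
h_t/p\le h_0/r+A_{0,t}
\end{equation}
for all $\rmP$ of finite entropy. It suffices to check \eqref{hyperent} for $\rmP=f(Z_0)g(Z_t)\rmR$, where $g=e^\psi$ with $\psi\in C_b^\infty$, and $f$ is proportional to $(P_tg)^{r-1}$.
\end{lemma}

\begin{proof}
If $\|P_t\|_{p\to r}\le1$, then \eqref{dual} and the variational principle give, for bounded $\psi$,
\[
\int\psi\,\De\mu_t\le A_{0,t}+\int\log P_te^\psi\,\De\mu_0\le A_{0,t}+\frac{h_0}r+\log\|P_te^\psi\|_r\le A_{0,t}+\frac{h_0}r+\frac1p\log\int e^{p\psi}\De\frm .
\]
Optimising over $\psi$ yields \eqref{hyperent}. Conversely, for the special $\rmP$ in the statement the first two inequalities above are equalities. Thus \eqref{hyperent} gives $\log\|P_tg\|_r\le\int\psi\,\De\mu_t-h_t/p\le\log\|g\|_p$. These functions $g$ are dense among the nonnegative elements of $L^p(\frm)$.
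\end{proof}

\section{Proof of the main results}\label{sec:proofs}

\subsection{Corrector estimates and hypercontractivity}

\begin{prop}\label{prop:hyper}
Assume \ref{H1} and \ref{H2}, and let $\ell>72\pi/\lambda$. Then $\|P_\ell\|_{10/9\to10}\le1$. Equivalently, every $\rmP$ of finite entropy satisfies
\begin{equation}\label{block}
h_\ell\le\tfrac19h_0+\tfrac{10}9A_{0,\ell}.
\end{equation}
\end{prop}

In this subsection $U$ is regular. By Lemma~\ref{lem:dual} we may take $\rmP=f(Z_0)g(Z_\ell)\rmR$, with $f,g\in C_b^\infty$ bounded away from zero. Then $\mu_t=f_tg_t\frm$, where $f_t=P_t^*f$ and $g_t=P_{\ell-t}g$. Put
\[
w_t=\gamma\nabla_v\log\frac{g_t}{f_t},\qquad I_t=\int|\nabla_v\log(f_tg_t)|^2\De\mu_t,\qquad D_t=\gamma\int\big(|\nabla_v\log f_t|^2+|\nabla_v\log g_t|^2\big)\De\mu_t ,
\]
and let $\|w_t\|$ be the norm in $L^2(\mu_t)$. The Kolmogorov equations give
\[
\frac{\De}{\De t}\int\log f_t\,\De\mu_t=-\gamma\int|\nabla_v\log f_t|^2\De\mu_t,\qquad \frac{\De}{\De t}\int\log g_t\,\De\mu_t=\gamma\int|\nabla_v\log g_t|^2\De\mu_t .
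\]
Moreover $E_{0,\ell}=\int\log f\,\De\mu_0+\int\log g\,\De\mu_\ell$. Consequently,
\begin{equation}\label{ident}
|h_t'|\le D_t,\qquad \int_0^\ell D_t\,\De t=2E_{0,\ell}-h_0-h_\ell,\qquad \gamma^2I_t+\|w_t\|^2=2\gamma D_t .
\end{equation}

Let $q_t$ be the position marginal of $\mu_t$. Set $\Lambda=K+\rho$ and $\tau=1/(2\Lambda)$. Our corrector is
\begin{equation}\label{corrector}
F(t)=\min_\sigma\Big\{\tfrac12\cW_2^2(q_t,\sigma)+\tau H(\sigma)\Big\}.
\end{equation}
The minimum is attained because $H$ has compact sublevel sets.

\begin{lemma}\label{lem:corrector}
The function $F$ is continuous and satisfies $0\le F(t)\le\tau H(q_t)$. In the sense of distributions,
\[
F''\le G,\qquad\text{where}\quad G(t)=I_t+\frac{\|w_t\|^2}{2\Lambda}-\frac\rho{4\Lambda}H(q_t).
\]
\end{lemma}

\begin{proof}
\emph{Step 1: the size of $F$.} Let $(q^s)_{s\ge0}$ be the overdamped Fokker--Planck flow with invariant measure $\frm_X$, started from $q=q_t$. It satisfies $H(q^s)\le e^{-2\rho s}H(q)$ and $\cW_2^2(q,q^s)\le s(H(q)-H(q^s))$, see \cite{OV}. Take $\sigma=q^\tau$ in \eqref{corrector}. Since $2\rho\tau\le1$,
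\begin{equation}\label{gain}
\frac{F(t)}\tau\le\frac{1+e^{-2\rho\tau}}2H(q_t)\le\Big(1-\frac\rho{4\Lambda}\Big)H(q_t).
\end{equation}

\emph{Step 2: an upper barrier.} Identify measures with their Lebesgue densities. The equations for $f_t$ and $g_t$ give
\[
\partial_t\mu_t+v\cdot\nabla_x\mu_t+\dv_v\big((w_t-\nabla U)\mu_t\big)=0 .
\]
Let $u_t(x)$ and $\Sigma_t(x)$ be the mean and covariance of the velocity given the position under $\mu_t$, and let $\bar w_t(x)$ be the conditional mean of $w_t$. These fields are bounded together with their derivatives in $x$, and $|\nabla\log q_t|\le C(1+|x|)$. Integrating the equation against $1$ and $v$, we find
\[
\partial_tq_t+\dv(q_tu_t)=0,\qquad a_t:=\partial_tu_t+(u_t\cdot\nabla)u_t=-\frac{\dv(q_t\Sigma_t)}{q_t}-\nabla U+\bar w_t .
\]
In particular $a_t$ grows at most linearly. The curve $q_t$ is Lipschitz for $\cW_2$, so $F$ is continuous.

Fix $t\in(0,\ell)$ and drop it from the notation. Let $\sigma$ be a minimiser in \eqref{corrector}, let $\nabla\phi$ be the Brenier map from $q$ to $\sigma$, and put $W=\cW_2(q,\sigma)$. Let $\Phi_s$ be the flow of the field $u$ from time $t$ to time $s$; it transports $q$ to $q_s$. The $C^2$ function
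\[
b(s)=\frac12\int|\Phi_s(x)-\nabla\phi(x)|^2\,\De q+\tau H(\sigma)
\]
satisfies $b\ge F$ and $b(t)=F(t)$. Furthermore,
\[
b''(t)=\int\big(|u|^2+(x-\nabla\phi)\cdot a\big)\,\De q .
\]

\emph{Step 3: the estimate of $b''(t)$.} Up to \eqref{compare}, this is the computation of \cite{Lu,LL2}. The convex function $\phi$ is finite on $\R^d$. Its distributional Hessian dominates its almost everywhere Hessian $\nabla^2\phi$. We integrate by parts against cut-off functions, which can be removed since $\nabla\phi\in L^2(q)$ and $|\dv(q\Sigma)|\le C(1+|x|)q$. This gives
\begin{align*}
-\int(x-\nabla\phi)\cdot\dv(q\Sigma)\,\De x&\le\int\tr\big((\Id-\nabla^2\phi)\Sigma\big)\De q\\
&\le\int\big(\tr\Sigma-d-\log\det\Sigma-\log\det\nabla^2\phi\big)\De q ,
\end{align*}
where we used $\tr(MM')\ge d+\log\det(MM')$ for positive semidefinite matrices. By \ref{H1},
\[
-\int(x-\nabla\phi)\cdot\nabla U\,\De q\le\int U\,\De\sigma-\int U\,\De q+\frac K2W^2 .
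\]
The Monge--Amp\`ere equation $q=\sigma(\nabla\phi)\det\nabla^2\phi$ holds almost everywhere \cite[Theorem 4.8]{VilT}. Therefore
\[
-\int\log\det\nabla^2\phi\,\De q+\int U\,\De\sigma-\int U\,\De q=H(\sigma)-H(q).
\]
Among laws with given mean and covariance, the Gaussian has the least entropy relative to $\frm_V$. Together with the Gaussian logarithmic Sobolev inequality, this yields
\begin{equation}\label{gauss}
\int\big(|u|^2+\tr\Sigma-d-\log\det\Sigma\big)\De q\le2\big(h_t-H(q_t)\big)\le I_t .
\end{equation}
Adding these bounds, we obtain
\begin{equation}\label{compare}
b''(t)\le I_t+H(\sigma)-H(q)+\frac K2W^2+W\|w\| .
\end{equation}
Now we use the choice of $\sigma$. It gives $H(\sigma)=F(t)/\tau-\Lambda W^2$. Since $K\le\Lambda$, the bound \eqref{gain} shows that
\[
b''(t)\le I_t-\frac\rho{4\Lambda}H(q)-\frac\Lambda2W^2+W\|w\|\le G(t).
\]
Thus $F$ is touched from above at each interior point by a $C^2$ function whose second derivative there is at most $G$. As $F$ and $G$ are continuous, the maximum principle shows that $F-\tilde F$ is concave whenever $\tilde F''=G$.
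\end{proof}

\begin{proof}[Proof of Proposition~\ref{prop:hyper} for regular $U$]
Let $\tilde F''=G$ with $\tilde F(0)=\tilde F(\ell)=0$. The concave function $F-\tilde F$ is nonnegative at both ends, so $F\ge\tilde F$. With $\omega(t)=\sin(\pi t/\ell)$ it follows that
\[
-\int_0^\ell\omega G\,\De t=\frac{\pi^2}{\ell^2}\int_0^\ell\omega\tilde F\,\De t\le\frac{\pi^2}{2\Lambda\ell^2}\int_0^\ell\omega H(q_t)\,\De t\le\frac\rho{8\Lambda}\int_0^\ell\omega H(q_t)\,\De t .
\]
In the last step we used $\lambda\le\sqrt\rho/2$, which implies $\pi^2/\ell^2\le\rho/4$. Insert the definition of $G$, and recall from \eqref{gauss} that $h_t\le H(q_t)+I_t/2$. By \eqref{ident},
\[
\int_0^\ell\omega h_t\,\De t\le\int_0^\ell\Big[\Big(\frac{8\Lambda}\rho+\frac12\Big)I_t+\frac4\rho\|w_t\|^2\Big]\De t\le\frac{18}\lambda\int_0^\ell D_t\,\De t .
\]
Since $\int\omega=2\ell/\pi$ and $\lambda\ell>72\pi$, we get $\min_th_t\le\frac18\int D_t\,\De t$. Using \eqref{ident} again,
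\[
h_0+h_\ell\le2\min_th_t+\int_0^\ell|h_t'|\,\De t\le\frac54\big(2E_{0,\ell}-h_0-h_\ell\big).
\]
This says that $\frac9{10}(h_0+h_\ell)\le E_{0,\ell}=h_0+A_{0,\ell}$, which is \eqref{block}.
\end{proof}

\subsection{Steering to equilibrium}

\begin{prop}\label{prop:steer}
Assume \ref{H1} and \ref{H2}. For $T>0$, let $N=\max(\gamma,\sqrt{2K},2760/T)$. Every probability measure $\mu$ on $\R^{2d}$ satisfies
\[
\cA_T(\mu,\frm)\le M_T\,H(\mu),\qquad M_T=1800\,\frac N\gamma\Big(1+\frac{N^2}\rho\Big).
\]
\end{prop}

In this subsection too, $U$ is regular. For $\mu$ with position marginal $\mu_X$, define
\[
\cF_N(\mu)=H(\mu)+\frac{N^2}2\cW_2^2(\mu_X,\frm_X).
\]

\begin{lemma}\label{lem:step}
Let $N\ge\max(\gamma,\sqrt{2K})$, $\delta=1380/N$ and $H(\mu)<\infty$. There is a probability measure $\mu'$ such that
\[
\cF_{2N}(\mu')\le\frac19\cF_N(\mu),\qquad \cA_\delta(\mu,\mu')\le1400\,\frac N\gamma\,\cF_N(\mu).
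\]
\end{lemma}

\begin{proof}
\emph{Step 1: construction.} Let $\xi$ be a standard Gaussian vector, independent of everything else. Let $\Pi$ be the law of $(Z,X+\xi/N)$ when $Z=(X,V)\sim\frm$. Disintegrate it as $\Pi(\De z,\De y)=\pi^y(\De z)\bar\pi(\De y)$. Then $\pi^y$ is the invariant measure associated with the regular potential
\[
U^y(x)=U(x)+\frac{N^2}2|x-y|^2,\qquad \nabla^2U^y\ge\frac{N^2}2\Id .
\]
Take $Z_0\sim\mu$, couple $X_0$ optimally with some $X'\sim\frm_X$, and put $Y=X'+\xi/N$. Then $Y\sim\bar\pi$. Given $Y=y$, let $Z_t$ follow the Langevin dynamics with potential $U^y$ and friction $N$, and let $\mu^y_t$ be its conditional law. The quantity
\[
\cE_t=\cH\big(\mathrm{Law}(Z_t,Y)\big|\Pi\big)=\int\cH(\mu_t^y|\pi^y)\,\bar\pi(\De y)
\]
is nonincreasing in $t$. Given $Z_0$, the law of $Y$ is a mixture of the Gaussians $\mathcal N(X',N^{-2}\Id)$, while under $\Pi$ it is $\mathcal N(X_0,N^{-2}\Id)$. The chain rule and the convexity of the entropy give
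\[
\cE_0\le H(\mu)+\frac{N^2}2\bbE|X_0-X'|^2=\cF_N(\mu).
\]
Let $\mu'$ be the law of $Z_\delta$.

\emph{Step 2: contraction.} By the Bakry--\'Emery criterion \cite{BGL}, Proposition~\ref{prop:hyper} applies to the conditional dynamics with $(K,\rho,\gamma)$ replaced by $(0,N^2/2,N)$. The corresponding $\lambda$ is $N/3$, so $\ell=690/N$ is allowed. Two applications of \eqref{block}, with no control, give $\cE_\delta\le\cE_0/81$. Data processing gives $H(\mu')\le\cE_\delta$. The convexity of $\cW_2^2$ and \eqref{T2} for $U^y$ give $\cW_2^2(\mu'_X,\frm_X)\le4\cE_\delta/N^2$. Hence $\cF_{2N}(\mu')\le9\cE_\delta\le\cF_N(\mu)/9$.

\emph{Step 3: cost.} We use the dual formula \eqref{dual}. Let $\psi\in C_b^\infty$ and $\psi_t=\log P_{\delta-t}e^\psi$, so that $(\partial_t+L)\psi_t=-\gamma|\nabla_v\psi_t|^2$. The conditional generator is
\[
L_y=L+N^2(y-x)\cdot\nabla_v+(N-\gamma)S .
\]
Put $J=\bbE\int_0^\delta|\nabla_v\psi_t(Z_t)|^2\De t$. By It\^o's formula,
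\begin{equation}\label{ito}
\int\psi\,\De\mu'-\int\psi_0\,\De\mu=-\gamma J+N^2\,\bbE\int_0^\delta(Y-X_t)\cdot\nabla_v\psi_t(Z_t)\,\De t+(N-\gamma)\,\bbE\int_0^\delta S\psi_t(Z_t)\,\De t .
\end{equation}

Under $\Pi$, the vector $y-x$ has law $\mathcal N(0,N^{-2}\Id)$ and is independent of $z$. So the exponential of $\gamma(y-x)\cdot\nabla_v\psi_t-\frac{\gamma^2}{2N^2}|\nabla_v\psi_t|^2$ has $\Pi$-integral one. Since $\cE_t\le\cE_0$, the variational principle bounds the second term on the right of \eqref{ito} by
\[
\frac{\delta N^2}\gamma\cE_0+\frac\gamma2J .
\]

For the last term we use a forward--backward martingale argument \cite{LZ}. Let $\rmR_y$ be the stationary law of the conditional dynamics. Its time reversal has generator $L_y^*$, and $L_y+L_y^*=2NS$. Under $\rmR_y$, the variable
\[
\mathsf M=\psi_0(Z_0)-\psi_\delta(Z_\delta)-\int_0^\delta(-\partial_t+L_y^*)\psi_t(Z_t)\,\De t
\]
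is the final value of a martingale in reversed time, with bracket $2N\int_0^\delta|\nabla_v\psi_t|^2\De t$. Hence
\[
\bbE_{\rmR_y}\exp\Big(-\frac\gamma N\mathsf M-\frac{\gamma^2}N\int_0^\delta|\nabla_v\psi_t|^2\De t\Big)\le1 .
\]
The law of our process given $Y=y$ has entropy $\cH(\mu_0^y|\pi^y)$ relative to $\rmR_y$. Under this law, It\^o's formula shows that $\mathsf M$ has the same mean as $-2N\int_0^\delta S\psi_t\,\De t$. We apply the variational principle and integrate in $y$, to find
\[
2\gamma\,\bbE\int_0^\delta S\psi_t(Z_t)\,\De t\le\cE_0+\frac{\gamma^2}NJ .
\]
As $0\le N-\gamma\le N$, the last term of \eqref{ito} is at most $\frac N{2\gamma}\cE_0+\frac\gamma2J$. The terms in $J$ cancel, and \eqref{ito} is at most $(1380+\frac12)\frac N\gamma\cE_0$. It remains to take the supremum over $\psi$.
\end{proof}

\begin{proof}[Proof of Proposition~\ref{prop:steer} for regular $U$]
We may assume that $H(\mu)<\infty$. Apply Lemma~\ref{lem:step} successively with $N,2N,4N,\dots$. After $k$ steps, at a time $T_k<2760/N\le T$, we reach a measure $\mu^{(k)}$ with $H(\mu^{(k)})\le9^{-k}\cF_N(\mu)$. By \eqref{triangle},
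\[
\cA_T\big(\mu,\mu^{(k)}P_{T-T_k}\big)\le1400\,\frac N\gamma\,\cF_N(\mu)\sum_{j\ge0}\Big(\frac29\Big)^j=1800\,\frac N\gamma\,\cF_N(\mu).
\]
The measures $\mu^{(k)}P_{T-T_k}$ converge to $\frm$ in entropy, and $\cA_T(\mu,\cdot)$ is lower semicontinuous. Finally, $\cF_N(\mu)\le(1+N^2/\rho)H(\mu)$ by \eqref{T2}.
\end{proof}

\subsection{Proof of Theorems~\ref{thm:cost} and~\ref{thm:turnpike}}\label{sec:main}
From now on $U$ need not be regular, and we use Propositions~\ref{prop:hyper} and~\ref{prop:steer} in full generality. By Lemma~\ref{lem:dual}, condition (ii) of Theorem~\ref{thm:rate} is equivalent to
\begin{equation}\label{adm}
h_t\le p\big(e^{-2\kappa t}h_0+A_{0,t}\big)\qquad\text{for all $t\ge0$ and all $\rmP$ of finite entropy.}
\end{equation}

\begin{lemma}\label{lem:iterate}
Assume \ref{H1} and \ref{H2}. Then \eqref{adm} holds with $\kappa=\lambda/210$ and $p=9$. Moreover, whenever \eqref{adm} holds, there is $C_0=C_0(\lambda,\kappa,p)$ such that
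\begin{equation}\label{half}
E_{0,t}\ge(1-\eps(t))h_0+\tfrac9{10}h_t,\qquad\text{where}\quad \eps(t)=\min(1,C_0e^{-2\kappa t}).
\end{equation}
\end{lemma}

\begin{proof}
Let $\ell=230/\lambda$. For $t=r+n\ell$, iterating \eqref{block} and using \eqref{super} gives
\begin{equation}\label{iter}
h_t\le9^{-n}h_r+\tfrac{10}9A_{r,t}.
\end{equation}
For the first claim take $r\in[0,\ell)$. Then use $h_r\le h_0+A_{0,r}$ and $9^{-n}\le9\cdot9^{-t/\ell}\le9e^{-\lambda t/105}$.

For the second, fix $n$ with $9^n\ge p$ and put $C_0=e^{2\kappa n\ell}$. If $t\ge n\ell$, inserting \eqref{adm} at time $r=t-n\ell$ into \eqref{iter} gives $h_t\le\eps(t)h_0+\frac{10}9A_{0,t}$. If $t<n\ell$, then $\eps(t)=1$ and the same bound follows from \eqref{super}. Multiplying it by $9/10$ yields \eqref{half}.
\end{proof}

We now prove \eqref{cost} and \eqref{turnpike} for any $\kappa$ satisfying \eqref{adm}. Constants denoted by $C$ depend only on $K,\rho,\gamma,\kappa$ and $p$.

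\begin{proof}[Proof of Theorems~\ref{thm:cost} and~\ref{thm:turnpike}]
\emph{Upper bound.} For \ref{KFSP} put $\bar\mu=\mu$, and for \ref{KSP} put $\bar\mu=\mu\otimes\frm_V$. Define $\bar\nu$ likewise. Let $t_0=\min(1,T/2)$, so that $M_{t_0}\le C(1+T^{-3})$, and let $r\in[t_0,T-t_0]$. We let $\bar\mu$ evolve freely until time $r-t_0$ and then steer it to $\frm$. By \eqref{triangle}, Proposition~\ref{prop:steer} and \eqref{adm},
\[
\cA_r(\bar\mu,\frm)\le M_{t_0}H(\bar\mu P_{r-t_0})\le C(1+T^{-3})e^{-2\kappa r}H(\mu).
\]
Let $\check\nu$ be the image of $\bar\nu$ under the velocity flip. By physical reversibility, $\cA_{T-r}(\frm,\bar\nu)=H(\nu)+\cA_{T-r}(\check\nu,\frm)$, and the last term is bounded in the same way. Also,
\[
\cC_T(\mu,\nu)\le H(\mu)+\cA_r(\bar\mu,\frm)+\cA_{T-r}(\frm,\bar\nu).
\]
Every $s\in[0,T]$ lies within distance one of such an $r$. Therefore, for $0\le s\le t\le T$,
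\begin{equation}\label{upper}
\cC_T(\mu,\nu)\le H(\mu)+H(\nu)+C(1+T^{-3})\big[e^{-2\kappa s}H(\mu)+e^{-2\kappa(T-t)}H(\nu)\big].
\end{equation}
In particular the bridge exists.

\emph{Lower bound.} For $\rmP=\rmP^T$, two applications of \eqref{super} give
\[
\cC_T(\mu,\nu)\ge(E_{0,s}-h_s)+E_{s,t}+(E_{t,T}-h_t).
\]
Apply \eqref{half} on $[0,s]$ and its time reversal on $[t,T]$. Since $h_0\ge H(\mu)$, $h_T\ge H(\nu)$ and $h_s,h_t\le E_{s,t}$, we get
\begin{equation}\label{lower}
\cC_T(\mu,\nu)\ge(1-\eps(s))H(\mu)+(1-\eps(T-t))H(\nu)+\tfrac45E_{s,t}.
\end{equation}

Comparing \eqref{upper} with \eqref{lower} proves \eqref{turnpike}. With $s=t$, the two bounds also show that
\[
|\cC_T(\mu,\nu)-H(\mu)-H(\nu)|\le C(1+T^{-3})\min_{0\le t\le T}\big[e^{-2\kappa t}H(\mu)+e^{-2\kappa(T-t)}H(\nu)\big].
\]
If the two summands agree at some $t\in[0,T]$, their sum there is $2e^{-\kappa T}\sqrt{H(\mu)H(\nu)}$. Otherwise, at one of the endpoints the sum is at most $2e^{-2\kappa T}(H(\mu)+H(\nu))$. This proves \eqref{cost}.
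\end{proof}

\subsection{The optimal rate and the Fisher information}
Under \ref{H1} and \ref{H3} we use the Harnack inequality of Guillin and Wang \cite{GW}. There is $c=c(K,\beta,\gamma)$ such that, for $0<\delta\le1$, $r>1$ and bounded $g\ge0$,
\begin{equation}\label{harnack}
(P_\delta g(z))^r\le P_\delta g^r(z')\,\exp\Big(\frac r{r-1}\,c\,\delta^{-3}|z-z'|^2\Big).
\end{equation}
We recall the argument, to show that $c$ does not depend on $d$. Let $Z'$ start from $z'$. Let $\zeta$ be the cubic polynomial such that $(\zeta,\dot\zeta)$ equals $z-z'$ at time $0$ and vanishes at time $\delta$. Then $Z'+(\zeta,\dot\zeta)$ starts from $z$ and solves \eqref{langevin} with the extra force $\alpha=\ddot\zeta+\gamma\dot\zeta+\nabla U(X'+\zeta)-\nabla U(X')$. We have $\frac1{4\gamma}\int_0^\delta|\alpha|^2\le c\delta^{-3}|z-z'|^2$ pathwise, so Girsanov's theorem and H\"older's inequality give \eqref{harnack}.

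\begin{proof}[Proof of Theorem~\ref{thm:rate}]
Section~\ref{sec:main} shows that (ii) implies \eqref{cost} and \eqref{turnpike} in both problems, and hence (i).

Assume (i), and fix $t_1\ge1$ with $2Ce^{-2\kappa t_1}\le1/2$. Let $\rmP$ have finite entropy on $[0,T]$, with $T\ge t_1$. Consider the bridge between its marginals $\mu_0$ and $\mu_T$. Applying \eqref{super} to this bridge, and then (i), we get
\[
h_0+A_{0,T}\ge\cC_T(\mu_0,\mu_T)\ge h_0+h_T-H(\mu^T_{T-t_1})\ge h_0+\tfrac12h_T-2Ce^{-2\kappa(T-t_1)}h_0 .
\]
Together with \eqref{super} for $T<t_1$, this gives \eqref{adm} for some $p$, and hence (ii).

For the uncontrolled dynamics, \eqref{adm} reads $\eta(t)\le pe^{-2\kappa t}$. So admissible rates are at most $\kappa_*$.

Finally, assume \ref{H3} and let $\kappa<\kappa_*$. Let $\rmP$ have finite entropy and let $\psi$ be bounded. We integrate the logarithm of \eqref{harnack}, with $r=2$, $\delta=1$ and $g=e^{\psi/2}$, against an optimal coupling of $\mu_t$ and $\frm$. By \eqref{dual} and Jensen's inequality,
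\[
\int\psi\,\De\mu_{t+1}\le2A_{t,t+1}+2\int\log P_1e^{\psi/2}\De\mu_t\le2A_{t,t+1}+\log\int e^\psi\De\frm+2c\,\cW_2^2(\mu_t,\frm).
\]
Therefore
\begin{equation}\label{reg}
h_{t+1}\le2A_{t,t+1}+2c\,\cW_2^2(\mu_t,\frm).
\end{equation}
Drive the controlled and the uncontrolled equations by the same noise. As $\nabla U$ is Lipschitz, Gronwall's lemma gives $\cW_2^2(\mu_t,\mu_0P_t)\le C_tA_{0,t}$. By \eqref{T2}, $\cW_2^2(\mu_0P_t,\frm)\le2\max(1,\rho^{-1})\eta(t)h_0$. Hence
\[
h_{t+1}\le C'\eta(t)h_0+C_t'A_{0,t+1},
\]
where $C'$ does not depend on $t$. Since $\kappa<\kappa_*$, we can fix $t$ with $C'\eta(t)\le e^{-2\kappa(t+1)}$. Iterating over intervals of length $t+1$, as in the proof of Lemma~\ref{lem:iterate}, gives \eqref{adm}.
\end{proof}

\begin{remark}\label{rem:CCGR}
The rate $\kappa$ of \cite{CCGR} is one at which the drift of \eqref{langevin} contracts a suitable Euclidean norm. In that case, synchronous coupling with the stationary process gives $\cW_2(\mu_t,\frm)\le C(e^{-\kappa t}\cW_2(\mu_0,\frm)+A_{0,t}^{1/2})$, with $C$ independent of $t$. By \eqref{reg} and \eqref{T2}, this rate is admissible.
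\end{remark}

\begin{proof}[Proof of Theorem~\ref{thm:fisher}]
As in \cite{CCGR}, we use a reverse local logarithmic Sobolev inequality. Under $\rmR$, the law of $(Z_{t-\delta},Z_{t+\delta})$ given $Z_t=z$ is $Q(z,\cdot)=P_\delta^*(z,\cdot)\otimes P_\delta(z,\cdot)$. The density of $\rmP^T$ is a function of $(Z_0,Z_T)$. By the Markov property, its density on $[t-\delta,t+\delta]$ is a function $\varphi$ of $(Z_{t-\delta},Z_{t+\delta})$. Thus $\mu_t^T=(Q\varphi)\frm$ and $E_{t-\delta,t+\delta}=\int Q(\varphi\log\varphi)\De\frm$.

Applying \eqref{harnack} in each variable shows that $Q$ satisfies the same inequality with $2c$ in place of $c$. Suppose first that $\varphi\in C_b^\infty$ is bounded away from zero. Take $r=1+\eps$ and $z'=z+\eps k$, expand to first order in $\eps$, and optimise over $k\in\R^{2d}$. This gives
\[
\frac{|\nabla Q\varphi|^2}{Q\varphi}\le8c\,\delta^{-3}\big[Q(\varphi\log\varphi)-Q\varphi\log Q\varphi\big].
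\]
Integrating against $\frm$ yields $\cI(\mu_t^T)\le8c\delta^{-3}E_{t-\delta,t+\delta}$. A general density $\varphi$ can be approximated by such densities in $L^1$ and in entropy, and $\cI$ is lower semicontinuous. So the bound holds in general, and we conclude by \eqref{turnpike}.
\end{proof}

\subsection{Proof of Theorem~\ref{thm:necessary}}
Assume \eqref{weak}. Applying \eqref{super} to the bridge gives
\[
\cC_T(\mu,\nu)\ge H(\mu)+H(\nu)-H(\mu^T_t)\ge(1-\theta)\big(H(\mu)+H(\nu)\big).
\]
In either problem it follows that every path measure $\rmP$, with position marginals $q_0$ and $q_T$, satisfies
\begin{equation}\label{nec}
\cH(\rmP|\rmR)\ge(1-\theta)\big(H(q_0)+H(q_T)\big).
\end{equation}

\emph{The logarithmic Sobolev inequality.} Let $q=e^\phi\frm_X$ be a probability measure, with $\phi$ smooth and constant outside a compact set. Let $\rmP$ be the stationary Langevin law with potential $U-\phi$. Then $q_0=q_T=q$, and Girsanov's theorem gives $\cH(\rmP|\rmR)=H(q)+\frac T{4\gamma}\int|\nabla\phi|^2\De q$. So \eqref{nec} reads
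\[
(1-2\theta)H(q)\le\frac T{4\gamma}\int|\nabla\phi|^2\De q .
\]
This is \ref{H2} for such $q$, and the general case follows by density.

\emph{The isoperimetric inequality.} Apply \eqref{nec} to $\rmR$ conditioned on $\{X_0\in\Gamma,X_T\in\Gamma\}$. Both position marginals have entropy at least $-\log\frm_X(\Gamma)$. Hence
\[
\rmR(X_0\in\Gamma,\ X_T\in\Gamma)\le\frm_X(\Gamma)^{2-2\theta}.
\]
On the other hand, for smooth Lipschitz $\chi$, stationarity gives
\[
\bbE_\rmR|\chi(X_T)-\chi(X_0)|\le T\int|v\cdot\nabla\chi|\,\De\frm=T\sqrt{2/\pi}\int|\nabla\chi|\,\De\frm_X .
\]
By mollification this extends to $\chi=(1-\operatorname{dist}(\cdot,\Gamma)/r)_+$. As $r\downarrow0$, the left side tends to $2\frm_X(\Gamma)-2\rmR(X_0\in\Gamma,X_T\in\Gamma)$, and \eqref{cheeger} follows.

\emph{The counterexample.} We add thin, high barriers to a quadratic potential. Let $d=1$, and take $\chi\in C_c^\infty(-1,1)$ with $0\le\chi\le1=\chi(0)$. Put
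\[
U(x)=\frac{x^2}2+\sum_{n\ge1}n\,\chi\big(4e^{n^2}(x-n)\big).
\]
By the Bobkov--G\"otze criterion \cite{BG}, assumption \ref{H2} holds if and only if
\[
\sup_{x>x_0}\ \frm_X([x,\infty))\,\log\frac1{\frm_X([x,\infty))}\int_{x_0}^xe^{U}\De y<\infty
\]
and the analogous condition holds to the left of the median $x_0$. Here $U\ge x^2/2$, and
\[
\int\big(e^U-e^{y^2/2}\big)\De y\le\sum_{n\ge1}e^{-n^2+n+(n+1)^2/2}<\infty .
\]
So for large $x$ we have $\frm_X([x,\infty))\le Ce^{-x^2/2}/x$ and $\int_{x_0}^xe^U\le Ce^{x^2/2}/x$. Since $s\log(1/s)$ is increasing near zero, the supremum is finite. The left tail is Gaussian. Thus \ref{H2} holds.

Now let $\Gamma=[n,\infty)$. On $[n+\frac14,n+\frac12]$ we have $U=x^2/2$, so
\[
\frac{\frm_X^+(\Gamma)}{\frm_X(\Gamma)}\le\frac{e^{-n^2/2-n}}{\frac14e^{-(n+1/2)^2/2}}=4e^{1/8-n/2}\longrightarrow0 .
\]
Since also $\frm_X(\Gamma)\to0$, this contradicts \eqref{cheeger} for every $T$ and every $\theta<1/2$. In higher dimension, add $\frac12\sum_{i\ge2}x_i^2$ to the potential; \ref{H2} is preserved by tensorisation. \qed

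\section{From regular to semiconvex potentials}\label{sec:approx}

It remains to prove Propositions~\ref{prop:hyper} and~\ref{prop:steer} under \ref{H1} and \ref{H2} alone. For $s>0$ with $sK<1$, define $U_s$ by $e^{-U_s}=e^{-U}*\mathcal N(0,s\Id)$. Let $\frm^s$ and $P^s_t$ be the corresponding invariant measure and semigroup.

\begin{lemma}
The potential $U_s$ is regular. It satisfies \ref{H1} with $K_s=K/(1-sK)$ and \ref{H2} with $\rho_s=\rho/(1+s\rho)$. As $s\downarrow0$, we have $\frm^s\to\frm$ in total variation, and $P_t^sg\to P_tg$ pointwise for bounded continuous $g$.
\end{lemma}

\begin{proof}
The probability measure $\nu_x(\De y)\propto e^{-U(y)-|x-y|^2/(2s)}\De y$ is strongly log-concave with constant $1/s-K$. We have $\nabla^2U_s(x)=s^{-1}\Id-s^{-2}\operatorname{Cov}(\nu_x)$, and the higher derivatives of $U_s$ are multiples of the higher cumulants of $\nu_x$. By Gaussian concentration, all these cumulants are bounded uniformly in $x$. The Poincar\'e inequality for $\nu_x$ gives $\operatorname{Cov}(\nu_x)\le\frac s{1-sK}\Id$, whence $\nabla^2U_s\ge-K_s\Id$. The value $\rho_s^{-1}=\rho^{-1}+s$ follows by tensorising the logarithmic Sobolev inequality \cite{BGL} and applying it to functions of the sum of the two variables.

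Finally, $e^{-U_s}\to e^{-U}$ in $L^1$, and $\nabla U_s\to\nabla U$ locally uniformly. Drive the equations by the same Brownian motion from the same point. The limiting solution is bounded on $[0,t]$ and $\nabla U$ is locally Lipschitz, so Gronwall's lemma gives almost sure convergence of the solutions.
\end{proof}

\begin{proof}[End of the proof of Propositions~\ref{prop:hyper} and~\ref{prop:steer}]
Let $\psi\in C_b^\infty$. If $\ell>72\pi/\lambda$, the same strict inequality holds for $U_s$ when $s$ is small. The regular case gives
\[
\|P^s_\ell e^\psi\|_{L^{10}(\frm^s)}\le\|e^\psi\|_{L^{10/9}(\frm^s)} ,
\]
and we let $s\downarrow0$ by dominated convergence. This proves Proposition~\ref{prop:hyper}.

By \eqref{dual} and the variational principle, the bound $\cA_T(\mu,\frm)\le MH(\mu)$ for all $\mu$ is equivalent to the reverse hypercontractive inequality
\[
\int\psi\,\De\frm+M\log\int(P_Te^\psi)^{-1/M}\De\frm\le0\qquad\text{for all }\psi\in C_b^\infty .
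\]
It holds for $U_s$ with a constant that tends to $M_T$. Since $P^s_Te^\psi$ is bounded above and below uniformly in $s$, it passes to the limit. This proves Proposition~\ref{prop:steer}.
\end{proof}

\end{document}
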